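\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cl}{\overline{X}}
\newcommand{\bin}{\mathit{bin}}
\renewcommand{\O}{\mathcal{O}}

\title[The code and $\omega$-code generator problems]{The code and $\omega$-code generator problems\\for the $\omega$-power of a set of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle two open decision problems about the $\omega$-power $L^\omega$ of a regular set of words $L$.
The \emph{code generator} problem asks whether $L^\omega=C^\omega$ for some code $C$.
The \emph{$\omega$-code generator} problem asks for such a $C$ over which infinite words also factorize uniquely.
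We prove that both problems are decidable, and that a suitable $C$, if there is one, can be chosen regular and computed.
When $L$ is a finite list of words, both problems are EXPTIME-complete, already over two letters.
The same results hold if $C$ is required to be finite.
We also give finite sets $L$ for which a finite $C$ exists, but every suitable $C$ has doubly exponentially many words in a root of the size of $L$.
The reduction uses a two-player version of the set rewriting systems of Mika and Szyku{\l}a.
\end{abstract}

\maketitle

\section{Introduction}

For a set $L$ of non-empty words over a finite alphabet $\Sigma$, the \emph{$\omega$-power} $L^\omega$ consists of the infinite concatenations of words from $L$.
We may view $L$ as a dictionary and $L^\omega$ as the set of streams that can be written with it.
Many dictionaries give the same streams, and every $C\subseteq\Sigma^+$ with $C^\omega=L^\omega$ is called a \emph{generator} of $L^\omega$.
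It is natural to ask whether some generator is unambiguous.

For the Kleene star, the corresponding question is easy: the monoid $L^*$ has a unique minimal generating set, and it suffices to test that set.
An $\omega$-power can have infinitely many minimal generators, so there is no obvious candidate to test.
The two standard notions of unambiguity lead to two problems, and we solve both.
For a finite $L$, we write $\norm{L}_1$ for the total length of its words.

\subsection{Code generator problem}

A set $C\subseteq\Sigma^+$ is a \emph{code} if no finite word has two factorizations into words from $C$.

\begin{problem}[Code Generator]\label{pbm:code}
Given a regular language $L\subseteq\Sigma^+$, is there a code $C$ such that $C^\omega=L^\omega$?
\end{problem}

The code may be infinite, and it is not required to be regular.
Our two examples are standard ones in this area.

\begin{example}\label{ex:yes}
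The set $L=\{aa,aaa,b\}$ is not a code.
Its $\omega$-power consists of the infinite words without an isolated letter $a$, and it is generated by the code $\{aa,aaab,b\}$.
\end{example}

Generators have been studied since the 1980s.
Latteux and Timmerman \cite{LT86} considered finite generators.
Litovsky and Timmerman \cite{LT87} proved that every generator of a regular $\omega$-power lies in one of finitely many maximal generators, which are regular and computable.
Litovsky \cite{Lit91} solved the variant of Problem~\ref{pbm:code} for prefix codes, and Devolder \cite{Dev99} studied generators with bounded deciphering delay.
Julia and Tran \cite{JT07} approached Problem~\ref{pbm:code} through the larger class of reduced languages, building on a characterization of codes by infinite words \cite{DLLS94}.
To our knowledge, decidability has remained open even for finite $L$.

\subsection{$\omega$-code generator problem}

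A set $C\subseteq\Sigma^+$ is an \emph{$\omega$-code} if no infinite word has two factorizations into words from $C$ \cite{Sta86}.
Every $\omega$-code is a code.

\begin{problem}[$\omega$-Code Generator]\label{pbm:omega}
Given a regular language $L\subseteq\Sigma^+$, is there an $\omega$-code $C$ such that $C^\omega=L^\omega$?
\end{problem}

The code in Example~\ref{ex:yes} is an $\omega$-code, but in general the two problems differ.

\begin{example}
The set $L=\{a,ab,bb\}$ is a code, and $X=L^\omega$ consists of the words whose initial run of letters $b$ has even or infinite length.
Suppose that an $\omega$-code $C$ generates $X$, so the sets $cX$ for $c\in C$ partition $X$.
Call a word $w$ \emph{free} if $w\Sigma^\omega$ is disjoint from $cX$ for all $c\in C$ shorter than $w$.
The word $a$ is free.
For any $w$, at most one word $wb^j$ belongs to $C$, since all the sets $wb^jX$ contain $wb^\omega$.
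Hence, if $w$ is free, then so is $wa$ or $wba$.
In the limit we obtain a word of $X$ that lies in no $cX$, a contradiction.
\end{example}

Julia, Litovsky, and Patrou \cite{JLP96} treated Problem~\ref{pbm:omega} when the greatest generator is a free semigroup.
Tran and Litovsky \cite{TL10} solved it for one-relation languages.
Here too, we know of no earlier decision procedure for all finite $L$.

\subsection{Contribution}

Each of the two problems has a \emph{finite variant}, in which $C$ must be finite.
We prove the following for all four problems.
\begin{enumerate}
\item They are decidable for every regular $L$ (Theorem~\ref{thm:decidable}).
\item They are EXPTIME-complete when $L$ is a finite list of binary words (Theorem~\ref{thm:complete}).
\item If a suitable generator exists, then one is recognized by a deterministic automaton of exponential size (Theorem~\ref{thm:upper}).
Words of length exponential in a root of $\norm{L}_1$ can be unavoidable (Theorem~\ref{thm:lower}).
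\end{enumerate}
For an infinite $L$ given by a nondeterministic automaton, our upper bound is NEXPTIME, and we do not determine the exact complexity in that case.

Our reduction adapts an encoding from the work of Mika and Szyku{\l}a \cite{MS21} on the Frobenius and factor universality problems.
They introduced set rewriting systems and simulated them with polynomially many words.
In their simulation, the text is divided into blocks, and a subset is stored as the set of positions in a block at which a factor begins.
Each pair of elements related by a rule becomes a single word that runs from a position in one block to a position in the next.
In our setting, the positions are chosen by the unknown generator, so set rewriting turns into a game (Section~\ref{sec:set_rewriting}).

Our algorithms also solve a game, which can be phrased in terms of set rewriting.
In Section~\ref{sec:decidability}, we view a generator as a covering of $X=L^\omega$ by the sets $cX$.
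A measure argument shows that, for a generator, being a code is a regular condition on pairs of its words.
It can therefore be enforced by a single rule that is illegal on certain elements.
In Section~\ref{sec:hardness}, we encode a game in a list of words.
Sections~\ref{sec:lower} and~\ref{sec:upper} contain the bounds on the size of generators.

\section{Preliminaries}\label{sec:preliminaries}

The empty word is $\varepsilon$.
The set $\Sigma^\omega$ carries the product topology.
We always assume that $L\subseteq\Sigma^+$ is non-empty and regular, and we write $X=L^\omega$.
If $L$ is finite, then $X$ is closed, by K\H{o}nig's lemma.
Every generator $C$ satisfies $X=CX$.
Conversely, if $C\subseteq\Sigma^+$ and $X\subseteq CX$, then iteration gives $X\subseteq C^\omega$.

\textbf{The automaton.}
From a nondeterministic finite automaton (NFA) for $L$, or from a list of its words, we build in polynomial time an NFA $\mathcal{A}=(Q,\Sigma,\delta,q_0,\{q_0\})$ for $L^*$ without $\varepsilon$-transitions.
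Starting from an NFA, this takes one extra state.
After useless states are deleted, $\mathcal{A}$ is strongly connected.

For $q\in Q$, let $\cl_q$ be the set of labels of infinite paths from $q$.
Let $X_q$ be the set of labels of those paths from $q$ that visit $q_0$ infinitely often.
Then $X_{q_0}=X$, every $\cl_q$ is closed, and $\cl=\cl_{q_0}$ is the closure of $X$.

A subset $S\subseteq Q$ is \emph{full} if $\cl\subseteq\bigcup_{q\in S}\cl_q$.
Equivalently, there is no word $v$ with $\delta(q_0,v)\neq\emptyset$ and $\delta(S,v)=\emptyset$.
All full subsets can thus be listed in exponential time.

\textbf{Profiles.}
We use B\"uchi's congruence (see \cite{PP04}).
The \emph{profile} of $v\in\Sigma^+$ is $\tau(v)=(E_v,E'_v)$.
Here $E_v$ is the set of pairs of states joined by a path labeled $v$, and $E'_v$ is the set of pairs joined by such a path that visits $q_0$.
The profiles form a semigroup with at most $3^{|Q|^2}$ elements, and $\tau$ is a morphism.
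Whether $v_1v_2\cdots$ belongs to $X$ depends only on the sequence $\tau(v_1),\tau(v_2),\ldots$.

\section{Set rewriting games}\label{sec:set_rewriting}

A \emph{set rewriting system} \cite{MS21} consists of a finite set $P$ of elements and a finite set $R$ of rules $r\colon P\to 2^P\cup\{\bot\}$, both non-empty.
A rule $r$ is \emph{legal} for $S\subseteq P$ if it does not take the value $\bot$ on $S$.
In that case we put $S\cdot r=\bigcup_{p\in S}r(p)$.

For the reduction we need a game in which $S\cdot r$ is the set of elements that may not be chosen in the next round.

\begin{definition}
A \emph{selection game of width $k$} is a set rewriting system $(P,R)$ in which no rule takes the value $\bot$, with the following additional structure.
The set $P=\{1,\ldots,\ell\}$ is partitioned into intervals $P_1,\ldots,P_n$, called \emph{groups}, of sizes between $2$ and $k$.
The least element of a group is \emph{terminal} and the greatest one is \emph{initial}.
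For every rule $r$, we require that $r(p)=\emptyset$ if $p$ is terminal, and that $r(p)$ contains all initial elements otherwise.
\end{definition}

A \emph{selection} is a subset of $P$ with exactly one element in each group.
Let $I$ and $T$ be the selections of the initial and of the terminal elements, respectively.
The game is played by Builder and Spoiler, starting from $I$.
In a round that starts from $S$, Spoiler names a rule $r$, and Builder replaces $S$ with a selection disjoint from $S\cdot r$.
Builder wins on reaching $T$.
He loses if he cannot move or if the play never ends.

\begin{theorem}\label{thm:game}
There is a constant $k$ for which it is EXPTIME-hard to decide whether Builder wins a given selection game of width $k$ with two rules.
\end{theorem}
\begin{proof}
Alternating polynomial space equals EXPTIME \cite{CKS81}.
By padding, we can fix an alternating Turing machine that works in linear space and accepts an EXPTIME-hard language.
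We assume the following usual form.
The configurations on a given input are words $a_1\cdots a_n$ over a fixed alphabet, with the state stored in the scanned cell.
In every step, the existential player picks a bit $e$, and then the universal player picks a bit $j$.
Cell $i$ then receives the symbol $\varphi(a_{i-1},a_i,a_{i+1},e,j)$, where $\varphi$ is a fixed function and $a_0=a_{n+1}$ is a border symbol.
Halting configurations repeat forever.
The input is accepted if and only if the existential player can force a configuration in which $a_1$ is a special symbol $\mathsf{acc}$.

Besides its terminal and initial elements, the group $P_i$ contains the \emph{cell values} $(a,e)$ and the \emph{window values} $(a^-,a,a^+,e,j)$.
A window value in $P_i$ describes the cells $i-1,i,i+1$, and it has the border symbol in the place of a cell $0$ or $n+1$.
The sizes of the groups are bounded by a constant.

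The rules are $r_0$ and $r_1$.
For a non-terminal $p\in P_i$, we list the elements that $p$ \emph{permits} under $r_j$, and we let $r_j(p)$ consist of all other elements.
\begin{itemize}
\item The initial element permits all cell values, except those in $P_i$ whose symbol is not the $i$-th symbol of the initial configuration.
\item A window value $p$ permits all cell values, except those in $P_i$ whose symbol is not $\varphi(p)$.
\item A cell value $(a,e)$ permits the window values that have the universal bit $j$, have the symbol $a$ for cell $i$ if they describe that cell, and have the existential bit $e$ if $i=1$.
It also permits all terminal elements, unless $i=1$ and $a\neq\mathsf{acc}$.
\end{itemize}
No initial element is permitted, so this is a selection game.

Until a cell value with $\mathsf{acc}$ is selected in $P_1$, no terminal element can be selected, and selections of cell values alternate with selections of window values.
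In a selection of cell values, the symbols are forced and spell the current configuration.
Builder chooses only the bits, and only the bit in $P_1$ matters.
Spoiler's next rule supplies the universal bit, which determines the window values and hence the next configuration.
Once $\mathsf{acc}$ appears in a cell value in $P_1$, Builder can select $T$.
Thus Builder wins exactly when the input is accepted.
\end{proof}

\section{Deciding the generator problems}\label{sec:decidability}

We call the sets $cX$, for $c\in C$, the \emph{tiles} of $C$.
A set $C\subseteq\Sigma^+$ is a generator if and only if its tiles cover $X$ and $C^\omega\subseteq X$.
The covering can be checked along each infinite word separately, knowing only which of its prefixes belong to $C$.
Unambiguity and the inclusion $C^\omega\subseteq X$ involve products of words from $C$.
We first replace them with conditions that can also be checked along single words, and then we solve the resulting game.

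\subsection{Overlaps of tiles}

For $H\subseteq Q$, a set $C$ is \emph{$H$-separated} if $\delta(q_0,u)\cap H=\emptyset$ whenever $c,cu\in C$ and $u\neq\varepsilon$.
Define
\begin{align*}
H_\omega&=\{q\in Q\mid X_q\cap X\neq\emptyset\},\\
H_{\mathrm{c}}&=\{q\in Q\mid w\cl\subseteq\cl_q\cap\cl\text{ for some }w\in\Sigma^*\}.
\end{align*}
The set $H_\omega$ is computed by testing intersections of B\"uchi automata for emptiness.
A state $q$ is in $H_{\mathrm{c}}$ if and only if $\delta(q,w)$ and $\delta(q_0,w)$ are both full for some $w$.
Hence both sets are computable in exponential time.

\begin{lemma}\label{lem:omega_criterion}
A generator $C$ of $X$ is an $\omega$-code if and only if it is $H_\omega$-separated.
\end{lemma}
\begin{proof}
Since $C^\omega=X$, the set $C$ is an $\omega$-code if and only if $cX\cap c'X=\emptyset$ for all distinct $c,c'\in C$.
Two tiles can meet only if one of the words is a prefix of the other.
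For $c'=cu$, their intersection is $cu\bigcup_{q\in\delta(q_0,u)}(X_q\cap X)$.
\end{proof}

The tiles of a code may overlap, but we show that the overlaps have measure zero.
Hausdorff measures of regular $\omega$-languages were studied by Merzenich and Staiger \cite{MeSt94}, and the relation between codes and the open set condition by Staiger \cite{Sta96}.
The next two lemmas belong to that circle of ideas, and we prove them in the form we need.

Let $W$ be the set of labels of finite paths in $\mathcal{A}$.

\begin{lemma}\label{lem:z}
There is a non-empty $z\in W$ such that every word of $\cl$ with infinitely many occurrences of $z$ belongs to $X$.
\end{lemma}
\begin{proof}
Order the idempotent profiles by letting $e'\le e$ if $ee'=e'e=e'$.
Choose $z$ so that $e=\tau(z)$ is minimal among the idempotent profiles whose first component is non-empty.
Such profiles exist, as a suitable power of a word from $L$ shows.

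Let $(q,q)\in E_z$, and let $v$ label a cycle from $q$ through $q_0$.
The idempotent power $e'$ of $\tau(zvz)$ has $(q,q)$ in both components, and $e'\le e$.
Hence $e'=e$ and $(q,q)\in E'_z$.

Now let $(p,p')\in E_z$.
Some path from $p$ to $p'$ is labeled $z^{|Q|+2}$, and it repeats a state $q$ at two of the inner boundaries between the copies of $z$.
By idempotency, $(p,q)$, $(q,q)$, and $(q,p')$ are in $E_z$.
Therefore $(p,p')\in E'_{z^3}=E'_z$.
Thus every path labeled $z$ can be rerouted through $q_0$ without changing its ends.
We do this at infinitely many disjoint occurrences of $z$.
\end{proof}

\begin{lemma}\label{lem:measure}
There are a real $\lambda\ge1$ and a Borel measure $\mu$ on $\Sigma^\omega$ such that:
\begin{enumerate}
\item $\mu(wY)=\lambda^{-|w|}\mu(Y)$ for every word $w$ and every Borel set $Y$;
\item $0<\mu(X)=\mu(\cl)<\infty$;
\item $\sum_{c\in C}\lambda^{-|c|}\le1$ for every code $C$ that generates $X$.
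\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mathcal{A}$ is strongly connected, $W$ is the language of an irreducible sofic shift.
By submultiplicativity and the Perron--Frobenius theorem, applied to an irreducible deterministic presentation \cite[Chapters~3 and~4]{LM95}, there are $\lambda,\kappa\ge1$ with
\[ \lambda^m\le|W\cap\Sigma^m|\le\kappa\lambda^m\qquad\text{for all }m. \]
In particular, $\sum_{v\in W}\lambda^{-|v|}$ diverges.
Let $\mu$ be the Hausdorff measure
\[ \mu(Y)=\sup_m\ \inf\Big\{\sum_{v\in F}\lambda^{-|v|}\ \Big|\ F\subseteq\Sigma^m\Sigma^*,\ Y\subseteq F\Sigma^\omega\Big\}. \]
It is a metric outer measure, hence a measure on Borel sets, and (1) follows from the definition.

For (2), let $Z=\bigcup_q\cl_q$.
This set is compact, it is closed under deleting prefixes, and $W$ is the set of its finite prefixes.
So $\mu(Z)\le\kappa$.
If $\mu(Z)=0$, then $Z\subseteq F\Sigma^\omega$ for a finite $F\subseteq\Sigma^+$ with $\sum_{v\in F}\lambda^{-|v|}<1$.
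Every word of $W$ is then a word of $F^*$ followed by a prefix of a word of $F$.
This makes $\sum_{v\in W}\lambda^{-|v|}$ converge, a contradiction.
Hence some $\cl_q$ has positive measure.
As $u\cl_q\subseteq\cl$ for some $u$, we get $0<\mu(\cl)<\infty$.

Take $z$ from Lemma~\ref{lem:z}, fix a state $q$, and let $Y$ be the set of words of $\cl_q$ without an occurrence of $z$.
For each state $p$, fix a word $g_p$ that contains $z$ and labels a path from $p$ to $q$.
Let $\gamma$ be the greatest length of these words.
For each $v\in W$, choose the last state $p$ of some path labeled $v$, and put $Y_v=vg_pY\subseteq Z$.
In a word of $Y_v$, the last occurrence of $z$ begins inside $g_p$.
Thus an infinite word belongs to $Y_v$ for at most $\gamma$ words $v$, and
\[ \gamma\kappa\ \ge\ \sum_{v\in W}\mu(Y_v)\ \ge\ \lambda^{-\gamma}\mu(Y)\sum_{v\in W}\lambda^{-|v|}. \]
It follows that $\mu(Y)=0$.
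By Lemma~\ref{lem:z}, the countably many sets $wY$, over all $w$ and $q$, cover $\cl\setminus X$.
This proves (2).

For (3), let $C'\subseteq C$ be finite, with words of length at most $m$.
Since $C'$ is a code and $C'^*\subseteq W$, for every $j\ge1$ we have
\[ \Big(\sum_{c\in C'}\lambda^{-|c|}\Big)^j=\sum_{w\in C'^j}\lambda^{-|w|}\le\kappa jm. \]
Hence the sum over $C'$ is at most $1$.
\end{proof}

The following criterion makes no regularity assumption on $C$.

\begin{lemma}\label{lem:code_criterion}
For a generator $C$ of $X$, the following are equivalent:
\begin{enumerate}
\item $C$ is a code.
\item There are no distinct $c,c'\in C$ and $w\in\Sigma^*$ with $w\cl\subseteq c\cl\cap c'\cl$.
\item $C$ is $H_{\mathrm{c}}$-separated.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)~$\Rightarrow$~(2): Suppose that such $c,c',w$ exist.
Since $X\subseteq C\cl$, Lemma~\ref{lem:measure} gives
\[ \mu(\cl)=\mu(X)\le\sum_{v\in C}\mu(v\cl)-\mu(c\cl\cap c'\cl)\le\big(1-\lambda^{-|w|}\big)\mu(\cl). \]
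This contradicts $0<\mu(\cl)<\infty$.

(2)~$\Rightarrow$~(3): Suppose that $c,cu\in C$, $u\neq\varepsilon$, $q\in\delta(q_0,u)$, and $w\cl\subseteq\cl_q\cap\cl$.
Then $cuw\cl\subseteq c\cl\cap cu\cl$, contrary to (2).

(3)~$\Rightarrow$~(1): If $C$ is not a code, then there are $c,cu\in C$ with $u\neq\varepsilon$ and a word $s$ such that $s,us\in C^*$.
Both $s\cl$ and $us\cl$ are contained in $\cl$, so
\[ s\cl\subseteq\bigcup_{q\in\delta(q_0,u)}(\cl_q\cap\cl). \]
This is a finite union of closed sets, so one of them contains a non-empty relatively open subset of $s\cl$.
Every prefix of a word of $\cl$ extends to a word of $L^*$.
Hence that open subset contains $sv\cl$ for some $v\in L^*$, and $\delta(q_0,u)$ meets $H_{\mathrm{c}}$.
\end{proof}

\subsection{Envelopes}

An \emph{envelope} is a language $K\subseteq\Sigma^+$ with $K^\omega\subseteq X$.
The next lemma is a version of the result on maximal generators from \cite{LT87}.
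Call a subsemigroup $\Theta$ of profiles \emph{admissible} if $uv^\omega\in X$ for all $u,v\in\tau^{-1}(\Theta)$.
It suffices to test one word for each profile, so admissibility is decidable in time exponential in the size of $\mathcal{A}$.

\begin{lemma}\label{lem:envelope}
\leavevmode
\begin{enumerate}
\item If $\Theta$ is admissible, then $\tau^{-1}(\Theta)$ is an envelope.
Every generator is contained in an envelope of this form.
\item If $X$ is closed, then $\{u\in\Sigma^+\mid\delta(q_0,u)\text{ is full}\}$ is an envelope that contains every generator.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Ramsey's theorem, an infinite product of words from $\tau^{-1}(\Theta)$ can be regrouped as $uv_1v_2\cdots$, with all factors in $\tau^{-1}(\Theta)$ and all $\tau(v_i)$ equal.
It belongs to $X$ because $uv_1^\omega$ does.
For a generator $C$, the subsemigroup $\tau(C^+)$ is admissible.

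(2) As $X=\cl$, this language consists of the non-empty words $u$ with $uX\subseteq X$, so it contains every generator.
Every finite product of such words is a prefix of a word of $X$.
Hence every infinite product lies in $\cl=X$.
\end{proof}

Each of these envelopes is recognized by a deterministic finite automaton (DFA) with $2^{\O(|Q|^2)}$ states.

\subsection{The marking game}

Fix an envelope $K$ from Lemma~\ref{lem:envelope} and a set $H\in\{H_{\mathrm{c}},H_\omega\}$.
Consider the set rewriting system on $Q\cup\{\star\}$, where $\star$ is a fresh element, with these rules:
\begin{itemize}
\item for $a\in\Sigma$, $r_a(\star)=\{\star\}$ and $r_a(q)=\delta(q,a)$;
\item $r_{\mathrm{mark}}(\star)=\{\star,q_0\}$, $r_{\mathrm{mark}}(q)=\bot$ for $q\in H$, and $r_{\mathrm{mark}}(q)=\{q\}$ for $q\in Q\setminus H$.
\end{itemize}

The \emph{marking game} starts from $\{\star\}$.
In every round, Spoiler chooses a letter $a$ and applies $r_a$.
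Then Builder may \emph{mark} the word spelled so far by applying $r_{\mathrm{mark}}$, provided that the word is in $K$ and the rule is legal.
In the limit, Spoiler spells some $\xi\in\Sigma^\omega$.
Builder wins if $\xi\notin X$, or if $\xi\in cX$ for a marked prefix $c$.
In the \emph{stopping variant}, Builder must also declare in some round that he stops, and he cannot mark afterwards.

\begin{lemma}\label{lem:marking}
Builder wins the marking game if and only if $X$ has an $H$-separated generator contained in $K$.
He wins the stopping variant if and only if there is a finite such generator.
In both cases, the words marked by a winning strategy form such a generator.
\end{lemma}
\begin{proof}
Suppose that Spoiler has just completed a word $w$.
The current subset consists of $\star$ and the states in $\delta(q_0,u)$ over all factorizations $w=cu$ with $c$ marked and $u\neq\varepsilon$.
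The decisions of a fixed strategy of Builder depend only on $w$.
So the sets of words marked by strategies are exactly the $H$-separated sets $C\subseteq K$.

A strategy is winning if and only if $X\subseteq CX$.
Every generator satisfies this inclusion.
Conversely, the inclusion implies $X\subseteq C^\omega\subseteq K^\omega\subseteq X$.

If $C$ is finite, Builder can stop once its greatest length is exceeded.
If a strategy stops in every play, then by K\H{o}nig's lemma it stops within a bounded number of rounds, so $C$ is finite.
\end{proof}

\begin{lemma}\label{lem:solving}
Both variants of the marking game can be solved in time exponential in the size of $\mathcal{A}$.
If Builder wins, we can compute a winning strategy whose marked words are recognized by a DFA with $2^{\O(|Q|^2)}$ states.
\end{lemma}
\begin{proof}
Let $n=|Q|$.
The available moves are determined by the current subset, the state of the DFA for $K$, and a flag recording whether Builder has stopped.
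The conditions ``$\xi\in X$'' and ``$\xi\in cX$ for a marked prefix $c$'' are recognized by nondeterministic B\"uchi automata with $\O(n)$ states that read the play.
Each of them has an equivalent deterministic parity automaton with $2^{\O(n\log n)}$ states and $\O(n)$ priorities \cite{Pit07}.

In the product with these two automata, the winner depends only on which of $\O(n)$ colors occur infinitely often.
The colors are the priorities of the two automata and the values of the flag.
The latest appearance record turns this into a parity game with $|\Sigma|\cdot2^{\O(n^2)}$ positions and $\O(n)$ priorities.
A parity game with $m$ positions and $d$ priorities is solved, with a positional winning strategy, in time $m^{\O(d)}$; see \cite{GTW02} for both facts.

There are $2^{\O(n^2)}$ positions at which a round begins.
Together with a bit telling whether the last word was marked, they form the states of the required DFA.
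\end{proof}

\begin{theorem}\label{thm:decidable}
Problems~\ref{pbm:code} and~\ref{pbm:omega} and their finite variants are decidable.
For $L$ given by an NFA, they are in NEXPTIME.
They are in EXPTIME when $L^\omega$ is closed, in particular when $L$ is finite.
\end{theorem}
\begin{proof}
Take $H=H_{\mathrm{c}}$ for codes and $H=H_\omega$ for $\omega$-codes.
By Lemmas~\ref{lem:omega_criterion} and~\ref{lem:code_criterion}, we are asking for an $H$-separated generator, or for a finite one.
We guess a set $\Theta$ of profiles, check that it is admissible, and solve the appropriate marking game for $K=\tau^{-1}(\Theta)$.
This is correct by Lemmas~\ref{lem:envelope} and~\ref{lem:marking}, and it takes exponential time by Lemma~\ref{lem:solving}.
If $X$ is closed, Lemma~\ref{lem:envelope}(2) provides $K$ without guessing.
\end{proof}

\section{Hardness for a finite set of words}\label{sec:hardness}

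Let $(P,R)$ be a selection game of width $k$ with $P=\{1,\ldots,\ell\}$.
We construct a finite set $L$ with two properties.
If Builder wins, then a finite $\omega$-code generates $L^\omega$.
If he does not, then no code generates $L^\omega$.
A single reduction thus serves all four problems.
We first work over a large alphabet and then pass to two letters.

\subsection{The construction}

Let $\Sigma_0=R\cup\{x_1,\ldots,x_{\ell+1}\}$ and $\Sigma=\Sigma_0\cup\{b_p\mid p\in P\}$, where all $x_i$ and $b_p$ are fresh letters.
For $r\in R$ and $p\in P$, define the \emph{block} $f(r)$ and the \emph{selecting word} $s(r,p)$ by
\[ f(r)=rx_1\cdots x_{\ell+1},\qquad s(r,p)=rx_1\cdots x_p. \]
We extend $f$ to a morphism on $R^*$.
The \emph{base} is the set
\[ B=f(R)\ \cup\ \{s(r,p)\mid r\in R,\ p\text{ terminal}\}\ \cup\ \{x_p\mid p\in P\text{ not terminal}\}. \]

The base is an $\omega$-code.
Indeed, in a factorization over $B$, a factor begins at every rule letter.
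This factor extends to the last letter $x_p$, with $p$ terminal or $p=\ell+1$, that occurs before any further rule letter.
All the remaining factors are single letters.

We regard $B^*$ as a tree and call its elements \emph{nodes}.
The \emph{depth} of a node is the number of its factors from $B$.
A node $v$ is an \emph{ancestor} of every word in $vB^*\cup vB^\omega$, including $v$ itself.
This is stronger than being a prefix.
For instance, the non-empty ancestors of the node $s(r,p)$ are the words $s(r,p')$ with $p'\le p$ in the group of $p$.

A \emph{start node} is $\varepsilon$ or a node whose last letter is $x_p$ with $p$ initial.
Let
\begin{align*}
U&=\{\varepsilon\}\cup\{x_{p'+1}\cdots x_p\mid p'<p\text{ lie in the same group}\},\\
V&=\{\varepsilon\}\cup\{s(r,p)\mid r\in R,\ p\in P\text{ not initial}\}.
\end{align*}
The nodes in $U$ and $V$ have depth at most $k-1$.
A node is \emph{forbidden} if it belongs to $U\setminus\{\varepsilon\}$, or if it is a start node followed by a non-empty word of $V$.
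Let $M$ be the set of all other nodes, and let $L_0$ consist of the nodes of $M$ of depth between $1$ and $3k$.

The rules are encoded by the sets of \emph{rule words}
\[ D_p=\{x_{p+1}\cdots x_{\ell+1}\,s(r,h)\mid r\in R,\ h\in r(p)\}\qquad(p\in P). \]
They correspond to the words read along the setting chains in \cite{MS21}.
For all $r',r\in R$ and $h\in r(p)$, we have
\begin{equation}\label{eq:rule}
f(r')\,s(r,h)\in s(r',p)\,D_p.
\end{equation}
Finally, we put
\[ L=L_0\ \cup\ \bigcup_{p\in P}\big(\{\varepsilon\}\cup D_p\big)\,b_p,
\qquad G_p=M\big(\{\varepsilon\}\cup D_p\big). \]

\subsubsection{The mechanism}

A generator has to contain a node on every infinite branch of the tree, and it can use only nodes from $M$.
A sequence of blocks spells the moves of Spoiler.
Beside each block there is one side branch for every group, formed by the selecting words.
By choosing a node on each side branch, the generator makes a selection.

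Suppose that it selects $p$ in one block and $h\in r(p)$ in the next block $f(r)$.
By~\eqref{eq:rule}, the two tiles share a whole copy of $X$, entered through the letter $b_p$.
A code cannot do this.
For the same reason, a code can contain the node at the end of a block only when the selection in that block is $T$.

The generator can also postpone a choice beyond the end of a side branch.
But a side branch ends in a start node, and in the block after a start node only initial elements can be selected.
Postponing therefore restarts the game.
There can be only finitely many restarts, so some copy of the game has to be won.

\subsubsection{Correctness}

We first describe $M$ and $X=L^\omega$.

\begin{lemma}\label{lem:M}
\leavevmode
\begin{enumerate}
\item $M$ is closed under concatenation.
\item Whether a node of depth at least $k$ is in $M$ depends only on its last $k$ factors.
\item Let $N\supseteq UV$ be a set of nodes that is closed under taking ancestors and has all its start nodes in $U$.
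Then $NB\setminus N\subseteq M$.
\item $L_0^*=M$ and $L_0^\omega=B^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Delete some, but not all, of the first factors of a forbidden node.
What remains is either in $U\setminus\{\varepsilon\}$ or again a start node followed by a non-empty word of $V$.
So if $w\in M\setminus\{\varepsilon\}$, then no node $vw$ with $v\in B^*$ is forbidden.

(2) Such a node is forbidden exactly when it ends with a factor $x_p$, with $p$ initial, followed by a non-empty word of $V$.
This involves at most $k$ factors.

(3) A forbidden node of $NB$ is in $U$, or it is in $vV$ for a start node $v$ that is its proper ancestor.
In the second case $v\in N$, so $v\in U$.
In both cases the node is in $UV\subseteq N$.

(4) The set $N=UV$ satisfies the assumptions of (3), and its nodes have depth at most $2k-2$.
Hence every word of $B^\omega$, and every node of depth at least $2k$, has an ancestor in $L_0$ of depth at most $2k$.
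This gives $L_0^\omega=B^\omega$.
If $w\in M$ has depth greater than $3k$, then deleting such an ancestor leaves a node of $M$, by (2).
So $M\subseteq L_0^*$ by induction, and the other inclusion follows from (1).
\end{proof}

By looking at the first factor outside $L_0$, we obtain
\begin{equation}\label{eq:X}
X=B^\omega\ \cup\ \bigcup_{p\in P}G_p\,b_p\,X.
\end{equation}
A set $C_0$ of nodes is \emph{consistent} if $cG_p\cap c'G_p=\emptyset$ for all $p\in P$ and all distinct $c,c'\in C_0$.

\begin{lemma}\label{lem:necessary}
Let a code $C$ generate $X$, and let $C_0=C\cap\Sigma_0^+$.
Then $C_0$ is a consistent subset of $M$, and every word of $B^\omega$ has an ancestor in $C_0$.
\end{lemma}
\begin{proof}
The element $1$ is terminal, so $D_1=\emptyset$ and $G_1=M$.
For $c\in C_0$ we have $cb_1^\omega\in cX\subseteq X$, so $c\in M$ by~\eqref{eq:X}.

If $g\in cG_p\cap c'G_p$ for $c,c'\in C_0$, then $gb_pX\subseteq cX\cap c'X$.
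Since $X$ is closed, Lemma~\ref{lem:code_criterion} gives $c=c'$.

A word of $B^\omega$ has a factorization over $C$, and all its factors lie in $C_0\subseteq B^+$.
The first factor is the required ancestor.
\end{proof}

\begin{lemma}\label{lem:code_to_strategy}
If a code generates $X$, then Builder wins the selection game.
\end{lemma}
\begin{proof}
Take $C_0$ from Lemma~\ref{lem:necessary}, and let $N$ be the set of nodes with no ancestor in $C_0$.
It contains $\varepsilon$, and it is finite by K\H{o}nig's lemma.
Let $v$ be a start node in $N$ of the greatest depth, and put
\[ Y=\{y\in R^*\mid vf(y)\in N\}. \]
This set is finite and closed under prefixes, and it contains $\varepsilon$.

Let $y\in Y$ and $r\in R$.
For an initial $h$, the node $vf(y)s(r,h)$ is a start node deeper than $v$, so it is not in $N$.
Hence the group of $h$ has an element $p$ with $vf(y)s(r,p)\in C_0$.
Choosing one such element in every group, we obtain a selection $S(yr)$.
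Since $v$ is a start node and $C_0\subseteq M$, we have $S(r)=I$ for every $r\in R$.

Now let $y\in Y$, $r',r\in R$, $p\in S(yr')$, and $h\in r(p)$.
Put
\[ c=vf(y)s(r',p)\in C_0,\qquad g=vf(yr')s(r,h). \]
By~\eqref{eq:rule}, $g\in cG_p$.
There are two cases.

Suppose that $yr'\in Y$.
If $h\in S(yr'r)$, then $g\in C_0$.
Since $g\neq c$ and $g\in gG_p$, this contradicts consistency.
So $S(yr'r)$ is disjoint from $S(yr')\cdot r$.

Suppose that $yr'\notin Y$.
Then $c'=vf(yr')$ is in $C_0$.
If $S(yr')$ has a non-terminal element $p$, then we can take $h$ to be initial.
In that case $s(r,h)\in M$, so $g\in c'G_p$, which again contradicts consistency.
So $S(yr')=T$.

Builder fixes any $r\in R$ and answers a sequence $y$ of Spoiler's rules with $S(ry)$.
By the first case, his moves are valid.
By the second case and the finiteness of $Y$, he reaches $T$.
\end{proof}

For the converse, we turn a strategy into a consistent set of nodes and then complete that set to a generator.

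\begin{lemma}\label{lem:strategy_to_cut}
If Builder wins the selection game, then there is a finite consistent set $C_0\subseteq M\setminus\{\varepsilon\}$ in which every word of $B^\omega$ has exactly one ancestor.
\end{lemma}
\begin{proof}
Fix a winning strategy.
For $r\in R$ and $y\in R^*$, let $S(ry)$ be the selection reached after Spoiler plays $y$, provided that the play has not ended earlier.
In particular, $S(r)=I$.
Let $Y$ consist of $\varepsilon$ and of the words $y$ for which $S(y)$ is defined and differs from $T$.
It is closed under prefixes, and it is finite by K\H{o}nig's lemma.
The selection $S(yr)$ is defined for all $y\in Y$ and $r\in R$.

Let $N$ consist of the following nodes, where $u\in U$, $y\in Y$, and $r\in R$:
\begin{itemize}
\item the \emph{main nodes} $uf(y)$;
\item the \emph{side nodes} $uf(y)s(r,p)$, where $p$ is smaller than the element of $S(yr)$ in its group.
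\end{itemize}
These representations are unique.
The set $N$ is finite and closed under taking ancestors.
It contains $UV$, because $S(r)=I$.
Its nodes outside $U$ end with $x_{\ell+1}$ or with $x_p$ for a non-initial $p$, so they are not start nodes.
By Lemma~\ref{lem:M}(3), $C_0=NB\setminus N$ is contained in $M$.
Every word of $B^\omega$ has exactly one ancestor in $C_0$, and no node has two.

We record two consequences of the definition of $N$.
\begin{enumerate}
\item[(a)] If $w=uf(y)$ is a main node and $ws(r,p)\in C_0$, then $p\in S(yr)$.
\item[(b)] If $w$ is a side node and $ws(r,p)\in C_0$, then $p$ is terminal.
\end{enumerate}
For (b), note that a node of $N$ has at most one factor $s(r,t)$ with $t$ terminal.
So $ws(r,t)\notin N$ for every terminal $t$.

Suppose that $C_0$ is not consistent.
Then $cmd=c'm'd'$ for distinct $c,c'\in C_0$, some $m,m'\in M$, and some $d,d'\in\{\varepsilon\}\cup D_p$.
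We have $d\neq d'$, as otherwise $cm$ has two ancestors in $C_0$.
A word of $D_p$ is determined by its suffix that begins with its only rule letter, so $d$ and $d'$ are not both in $D_p$.
By symmetry, assume that $d'=\varepsilon$ and $d=x_{p+1}\cdots x_{\ell+1}s(r,h)$ with $h\in r(p)$.
In particular, $p$ is not terminal.

In the words of $B$, the letter $x_{\ell+1}$ occurs only at the end of a block.
Hence, for some node $w$ and some rule $r'$,
\[ c'm'=wf(r')s(r,h),\qquad cm=ws(r',p). \]
Neither $c$ nor $c'$ is an ancestor of $w$, since otherwise one of these two nodes has two ancestors in $C_0$.
Thus $w$ is a proper ancestor of $c$, which gives $w\in N$ and $m\in U$.
As $U\cap M=\{\varepsilon\}$, we get $c=ws(r',p)$.

By (b), $w$ is a main node $uf(y)$, and by (a), $p\in S(yr')$.
Therefore $S(yr')\neq T$, so $wf(r')$ is a main node and differs from $c'$.
It follows that $m'\in U\cap M$, so $c'=wf(r')s(r,h)$.
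By (a), $h\in S(yr'r)$.
But $h\in S(yr')\cdot r$, so Builder has made an invalid move, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut_to_code}
If Builder wins the selection game, then a finite $\omega$-code generates $X$.
\end{lemma}
\begin{proof}
Take $C_0$ from Lemma~\ref{lem:strategy_to_cut}, and put
\[ C=C_0\ \cup\ \bigcup_{p\in P}(G_p\setminus C_0G_p)\,b_p. \]
Since $C\subseteq L^+$, we have $C^\omega\subseteq X$.
We use~\eqref{eq:X} to check that each word of $X$ lies in exactly one tile.

A word of $B^\omega$ lies only in the tile of its ancestor in $C_0$.
Consider a word $gb_p\xi$ with $g\in G_p$ and $\xi\in X$.
For $c\in C_0$, it lies in $cX$ if and only if $g\in cG_p$.
By consistency, this holds for at most one $c$.
The only other possible tile is $gb_pX$, and $gb_p\in C$ exactly when there is no such $c$.
Thus the tiles partition $X$, so $C$ is a generator and an $\omega$-code.

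If $m\in M$ is deep enough, then $m=cm'$ for some $c\in C_0$ and a node $m'$ of depth at least $k$.
By Lemma~\ref{lem:M}(2), $m'\in M$.
Hence each set $G_p\setminus C_0G_p$ is finite, and so is $C$.
\end{proof}

\subsection{Binarization}

Enumerate $\Sigma$ as $a_1,a_2,\ldots$, and let $\bin$ be the morphism with $\bin(a_i)=10^i$.
It is injective on finite and on infinite words.

\begin{lemma}\label{lem:binary}
The generators of $\bin(L)^\omega$ are exactly the sets $\bin(C)$, where $C$ generates $L^\omega$.
Moreover, $\bin(C)$ is a code, an $\omega$-code, or finite if and only if $C$ has the same property.
\end{lemma}
\begin{proof}
We have $\bin(L)^\omega=\bin(X)$.
Let $c$ belong to a generator of this set, and let $\xi\in X$.
Then $c\,\bin(\xi)\in\bin(\Sigma^\omega)$, and in this word $c$ is followed by the letter $1$.
Hence $c\in\bin(\Sigma^+)$.
All the claims now follow from injectivity.
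\end{proof}

\subsection{List of words}

\begin{lemma}\label{lem:size}
For a fixed width $k$, the list $\bin(L)$ is computable from the game in polynomial time.
\end{lemma}
\begin{proof}
The base has at most $(|R|+1)(\ell+1)$ words, each of length at most $\ell+2$.
To list $L_0$, we inspect at most $3k|B|^{3k}$ nodes.
There are at most $\ell+|R|\ell^2$ other words in $L$, each of length at most $2\ell+2$.
The encoding multiplies lengths by at most $|\Sigma|+1$.
\end{proof}

\begin{theorem}\label{thm:complete}
Problems~\ref{pbm:code} and~\ref{pbm:omega} and their finite variants are EXPTIME-complete when $L$ is a finite list of binary words.
\end{theorem}
\begin{proof}
Membership is given by Theorem~\ref{thm:decidable}.
By Lemmas~\ref{lem:code_to_strategy}, \ref{lem:cut_to_code}, and~\ref{lem:binary}, each of the four problems has a positive answer for $\bin(L)$ exactly when Builder wins the selection game.
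Hardness follows from Theorem~\ref{thm:game} and Lemma~\ref{lem:size}.
\end{proof}

The same complexity holds for finite languages given by DFAs, NFAs, or regular expressions.
Indeed, a list converts to each of these in polynomial time, and the upper bound was proved for NFAs.

\section{Lower bounds}\label{sec:lower}

In the reduction, a code contains a whole strategy tree of Builder.
Long games therefore force large codes.

\begin{theorem}\label{thm:lower}
There are a constant $\eta>0$ and infinitely many finite sets $L$ of binary words with the following properties.
A finite $\omega$-code generates $L^\omega$.
Every code that generates $L^\omega$ has at least $2^{2^{\norm{L}_1^\eta}}$ words of length at least $2^{\norm{L}_1^\eta}$.
\end{theorem}
\begin{proof}
Fix a deterministic machine that, on an input of length $n$, counts to $2^n$ in linear space and then accepts.
The proof of Theorem~\ref{thm:game} turns it into a selection game with two rules, constant width, and $\O(n)$ elements.
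Builder wins this game, but no play reaches $T$ in fewer than $m=2^n$ rounds.
Let $L'$ be the set built from this game in Section~\ref{sec:hardness}, and let $L=\bin(L')$.
By Lemma~\ref{lem:size}, $\norm{L}_1^\eta\le n$ for a constant $\eta>0$ and all large $n$.

By Lemma~\ref{lem:cut_to_code}, a finite $\omega$-code generates $(L')^\omega$.
Let $C$ be any code generating $(L')^\omega$, and take $v$ and $Y$ from the proof of Lemma~\ref{lem:code_to_strategy}.
If $y\in Y$ and $yr\notin Y$, then some play reaches $T$ within $|y|$ rounds, so $|y|\ge m$.
Hence $R^m\subseteq Y$.
For each of the $2^m$ words $y\in R^m$, the code $C$ has a word that begins with $vf(y)$.
These words are distinct and have length at least $m$.
Lemma~\ref{lem:binary} transfers both properties to $L$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The marking game shows that non-regular generators are never needed.
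It also matches Theorem~\ref{thm:lower} up to the power of $\norm{L}_1$ in the exponent.

\begin{theorem}\label{thm:upper}
Let $L$ be recognized by an NFA with $n$ states.
If $L^\omega$ is generated by a code, an $\omega$-code, a finite code, or a finite $\omega$-code, then one can compute a generator of the same kind that is recognized by a DFA with $2^{\O(n^2)}$ states.
In the two finite cases, its words have length at most $2^{\O(n^2)}$.
\end{theorem}
\begin{proof}
As in the proof of Theorem~\ref{thm:decidable}, Builder wins the appropriate marking game for one of the finitely many envelopes of Lemma~\ref{lem:envelope}.
Lemmas~\ref{lem:marking} and~\ref{lem:solving} give the generator and its DFA.
A DFA with a finite language accepts only words shorter than its number of states.
\end{proof}

For a finite list $L$, we can take $n\le\norm{L}_1+1$.
Thus, over a fixed alphabet, the smallest finite code generating $L^\omega$, when one exists, has $2^{2^{\norm{L}_1^{\Theta(1)}}}$ words in the worst case.
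The same holds for finite $\omega$-codes.

\end{document}
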